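# Local limit theorems for pattern counts in permutations and multiset permutations

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every pattern τ of length ℓ, we give an asymptotic formula for the number of permutations of $[n]$ with exactly $k$ occurrences of τ. It holds in a window of width of order $n^\ell$ around the mean, and the numbers are log-concave in that window. For permutations of an arbitrary multiset, we determine the order of the variance, answering a question of Féray. We also characterize asymptotic normality and prove a local limit theorem under a condition that is sharp up to a constant factor. Finally, we prove the local limit conjecture of Canfield, Janson and Zeilberger.

## 1. Introduction

Fix $\ell\ge2$ and $\tau\in S_\ell$. An *occurrence* of τ in a word is a subsequence of ℓ distinct values in the same relative order as τ. Let $X$ count the occurrences in a uniformly random ordering of a multiset $M$ of size $n$. Put $\mu=\mathbb EX$ and $\sigma^2=\operatorname{Var}X$. The positive constants $c,C$ and all implied constants depend only on ℓ, and may change from line to line.

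Let $e_j$ be the $j$th elementary symmetric function of the multiplicities of $M$. Let $N$ be the number of elements left after deleting all copies of the $\ell-1$ most frequent values. If $N=0$ then $X=0$, so we assume $N\ge1$.

### Previous results

For ordinary permutations, $X$ is asymptotically normal by work of Bóna [Bó] and of Janson, Nakamura and Zeilberger [JNZ]. Féray, Méliot and Nikeghbali [FMN2] give a Berry–Esseen bound, moderate deviations, and a limit theorem for intervals of length $n^{\ell-1+\delta}$, with $0<\delta<1/2$. Kenyon, Král', Radin and Winkler [KKRW] treat the exponential growth rate when the pattern density is prescribed approximately.

These results do not resolve individual values of $X$. For $\ell=2$ a product formula does so (see [LP]). To our knowledge, no pointwise local limit theorem was known for any pattern of length at least 3.

For multisets, Féray [Fé] proved asymptotic normality when a positive proportion of $M$ lies outside its ℓ most frequent values. He proved $\sigma^2=O(e_\ell e_{\ell-1})$ and asked whether a matching lower bound holds for all $M$. Under his regularity assumption he obtained it up to a factor $n^{o(1)}$.

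For inversions, Canfield, Janson and Zeilberger [CJZ] proved asymptotic normality whenever $N\to\infty$. They conjectured Theorem 3 below (their Conjecture 1.4), and proved it when the largest multiplicity is $O(e^{cN})$.

### New results

Let $f_\tau(n,k)$ be the number of permutations of $[n]$ with exactly $k$ occurrences of τ, and put $\rho_0=1/\ell!^2$.

**Theorem 1.** There are $\varepsilon>0$ and real-analytic functions $R$ and $A>0$ on $[\rho_0-\varepsilon,\rho_0+\varepsilon]$, with $R(\rho_0)=R'(\rho_0)=0$ and $R''>0$, such that
$$f_\tau(n,k)=n!\,\frac{A(\rho)}{n^{\ell-1/2}}\,e^{-nR(\rho)}\bigl(1+O(1/n)\bigr),\qquad \rho=\frac{k}{n^\ell},$$
uniformly over integers $k$ with $|\rho-\rho_0|\le\varepsilon$. For large $n$ and all such $k$,
$$f_\tau(n,k)^2>f_\tau(n,k-1)\,f_\tau(n,k+1).$$

The formula thus covers a positive proportion of all integers $0\le k\le\binom n\ell$.

**Theorem 2.** The following hold for every multiset $M$.

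1. $\sigma^2\asymp e_\ell e_{\ell-1}$.
2. The Kolmogorov distance from $(X-\mu)/\sigma$ to the standard normal law is $O(N^{-1/2})$. Along a sequence of multisets, $X$ is asymptotically normal if and only if $N\to\infty$.
3. For every integer $k$,
$$\left|\mathbb P(X=k)-\frac{e^{-(k-\mu)^2/2\sigma^2}}{\sqrt{2\pi}\,\sigma}\right|\le\frac{C}{\sigma\sqrt N}+Ce^{-cN}.$$

Part 1 answers Féray's question. Since $\sigma\le n^\ell$, part 3 is a local limit theorem whenever $N\ge C\log n$.

For every pattern with $\ell\ge3$, this condition is sharp up to the constant. Take $M=\{1^N,2^N,3^b,\dots,\ell^b\}$ with $b\ge N$. With probability at least $4^{-N}$, every pair consisting of a 1 and a 2 is in the wrong order for τ, and then $X=0$. Also $\sigma\ge cb$. For $N=\lfloor\frac12\log_4b\rfloor$ and $b\to\infty$, the central limit theorem therefore holds, but $\sigma\,\mathbb P(X=0)\to\infty$.

For $\ell=2$ no condition is needed.

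**Theorem 3 (the Canfield–Janson–Zeilberger conjecture).** If $\tau=21$, then uniformly in $M$ and $k$,
$$\mathbb P(X=k)=\frac1{\sqrt{2\pi}\,\sigma}\Bigl(e^{-(k-\mu)^2/2\sigma^2}+O(1/N)\Bigr).$$

The main work is to bound the characteristic function on the whole circle. Write $\mathbf e(y)=e^{2\pi iy}$ and $\phi(\theta)=\mathbb E\,\mathbf e(\theta X)$.

**Theorem 4.** Let $|\theta|\le1/2$.

(a) For every multiset, $|\phi(\theta)|\le C\exp\bigl(-c\min\{N,|\sigma\theta|^{2/(2\ell-1)}\}\bigr)$.

(b) For ordinary permutations, $|\phi(\theta)|\le C\exp\bigl(-c\min\{n,\sigma^2\theta^2\}\bigr)$.

We rearrange blocks of the word and apply Cauchy–Schwarz repeatedly. This idea comes from the work of Diaconis and Hough [DH] on unipotent groups. Related decoupling arguments for subgraph counts are due to Berkowitz [Be] and Sah and Sawhney [SS]. The new ingredients are a nondegeneracy estimate that is uniform over all multiplicities (Section 3), an interpolation that reaches every frequency (Section 4), and a combination of partial differencing with cumulant bounds that gives exponential decay (Section 5).

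## 2. Preliminaries

### Letters and weights

We regard $M$ as a set Ω of distinguishable *letters*, each with a value $v(x)$. A set of letters is *rainbow* if its values are distinct. Then $X=\sum_IY_I$, where $I$ runs over rainbow ℓ-sets and $Y_I$ indicates that $I$ forms an occurrence.

We also need real multiplicities. For a finitely supported vector $a=(a_v)$ of nonnegative reals, let $n_j(a)$ be its total weight after deleting its $j$ largest entries. As in [Fé],
$$n_0\cdots n_{j-1}/j!\ \le\ e_j\ \le\ n_0\cdots n_{j-1}.\tag{1}$$
For the upper bound, sort the entries decreasingly and note that the $i$th index in a monomial is at least $i$. For the lower bound, sum over ordered tuples of distinct indices, one index at a time.

Put
$$N(a)=n_{\ell-1}(a),\qquad D(a)=e_{\ell-1}(a),\qquad V(a)=N(a)D(a)^2 .$$
These functions are continuous and monotone in $a$, and $V$ is homogeneous of degree $2\ell-1$. By (1), $e_\ell\asymp ND$. If $N$ is bounded below, then also $e_j=O(D)$ for $j\le\ell-1$. We apply the same notation to sets of letters, through their multiplicities.

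### Three standard facts

**(F1) Projection.** If $F$ is a function of independent variables $Z_i$, then $\operatorname{Var}F\ge\sum_i\operatorname{Var}\mathbb E[F\mid Z_i]$.

**(F2) Cumulants** [FMN1, Theorem 9.1.7]. Let $S$ be a sum of $L$ variables, each bounded in absolute value by $B$. Suppose they have a dependency graph of maximum degree less than $d$; that is, disjoint subfamilies with no edge between them are independent. Then the cumulants satisfy $|\kappa_r(S)|\le L(2d)^{r-1}r^{r-2}B^r$.

In particular, if $B=O(1)$, $d=O(\Delta)$ and $L=O(\nu\Delta)$, then $|\kappa_r(S)|\le C^rr!\,\nu\Delta^r$. Summing the cumulant series gives
$$\mathbb Ee^{is(S-\mathbb ES)}=\exp\bigl(-\tfrac12s^2\operatorname{Var}S+O(\nu|s\Delta|^3)\bigr)\qquad(|s|\Delta\le c).\tag{2}$$
If $S$ is symmetric about its mean, the error is $O(\nu|s\Delta|^4)$.

**(F3) Repeated Cauchy–Schwarz.** Let $Z_1,\dots,Z_d$ be independent, and take two independent copies $Z_i^0,Z_i^1$ of each. For a real function $f$, put
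$$\partial f=\sum_{\omega\in\{0,1\}^d}(-1)^{|\omega|}f(Z_1^{\omega_1},\dots,Z_d^{\omega_d}).$$
Applying Cauchy–Schwarz once in each variable gives $|\mathbb E\,\mathbf e(f)|^{2^d}\le\mathbb E\,\mathbf e(\partial f)$.

If $f$ does not depend on one of its variables, then $\partial f=0$. If the $Z_i$ are bits, then
$$\partial f=\xi\sum_{\epsilon\in\{0,1\}^d}(-1)^{|\epsilon|}f(\epsilon),\qquad\xi=\prod_i(Z_i^1-Z_i^0).\tag{3}$$

### The bracket

For $\epsilon=(\epsilon_2,\dots,\epsilon_j)\in\{0,1\}^{j-1}$, define an ordering $\pi_\epsilon$ of $1,\dots,j$ as follows. Start with 1. For $i=2,\dots,j$, put $i$ at the right end if $\epsilon_i=0$ and at the left end if $\epsilon_i=1$. Thus:

> (∗) For $i<i'$, the relative order of $i$ and $i'$ in $\pi_\epsilon$ depends only on $\epsilon_{i'}$.

Let $\chi(v_1,\dots,v_\ell)$ indicate that $v_1\cdots v_\ell$ is an occurrence of τ. Define
$$T(v_1,\dots,v_\ell)=\sum_{\epsilon\in\{0,1\}^{\ell-1}}(-1)^{|\epsilon|}\chi(v_{\pi_\epsilon(1)},\dots,v_{\pi_\epsilon(\ell)}).$$
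The orderings $\pi_\epsilon$ are distinct, and at most one of them gives an occurrence. Hence $T\in\{0,\pm1\}$, and $T=1$ whenever $\chi=1$. Also, $T$ is antisymmetric in its first two arguments and vanishes unless all values are distinct.

For disjoint sets of letters, put
$$T(A_1,\dots,A_\ell)=\sum_{x_1\in A_1,\dots,x_\ell\in A_\ell}T(v(x_1),\dots,v(x_\ell)).$$

Let $a_{<v}$ and $a_{>v}$ be the restrictions of $a$ to values below and above $v$, and set $W_j(v)=e_{j-1}(a_{<v})\,e_{\ell-j}(a_{>v})$. The entry 1 occupies position $r$ of $\pi_\epsilon$ exactly when $|\epsilon|=r-1$. Therefore
$$\Lambda_a(v):=\sum_{v_2,\dots,v_\ell}T(v,v_2,\dots,v_\ell)\,a_{v_2}\cdots a_{v_\ell}=\sum_{r=1}^{\ell}(-1)^{r-1}\binom{\ell-1}{r-1}W_{\tau(r)}(v).\tag{4}$$

## 3. Nondegeneracy and the variance

**Lemma 5.** Every weight vector satisfies $\sum_va_v\Lambda_a(v)^2\ge cV(a)$.

*Proof.* Both sides are homogeneous of degree $2\ell-1$. If the lemma fails, there is a sequence of vectors with $N=1$ and $\sum_va_v\Lambda_a(v)^2=o(D^2)$.

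Pass to a subsequence along which the $k$ largest weights tend to infinity and the others stay bounded, where $0\le k\le\ell-1$. Let $B$ be the product of these $k$ weights, let $a'$ be the vector with them deleted, and put $d=\ell-1-k$. Then $n_d(a')=1$, the total weight of $a'$ is at most some fixed $L\ge1$, and $D=O(B)$.

Let $v$ be in the support of $a'$, with $s$ of the $k$ deleted values below it. The monomials that omit one of the $k$ large weights contribute $o(B)$. So, uniformly in $v$,
$$W_j(v)=B\,e_{j-1-s}(a'_{<v})\,e_{d-(j-1-s)}(a'_{>v})+o(B),$$
where $e_i=0$ for $i<0$.

Fix $0<\eta\le1/2$, and call $v$ *low* if $a'_{<v}$ has total weight at most η. The low values have total weight at least η. For low $v$ and $i<d$, we have $n_i(a'_{>v})\ge n_{i+1}(a')-\eta\ge1/2$. By (1),
$$W_{s+1}(v)\ge\bigl(2^{-d}/d!-o(1)\bigr)B,\qquad W_j(v)\le\bigl(\eta L^d+o(1)\bigr)B\quad(j\ne s+1).$$

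The coefficients in (4) are nonzero integers whose absolute values sum to $2^{\ell-1}$. For a small enough fixed η, the ratio $|\Lambda_a(v)|/B$ is therefore eventually bounded below, uniformly over low $v$. This contradicts $\sum_va_v\Lambda_a(v)^2=o(B^2)$. ∎

**Proof of Theorem 2, parts 1 and 2.** Order the letters by independent uniform variables $U_x\in[0,1]$. Each $Y_I$ depends only on $(U_x)_{x\in I}$. There are $e_\ell=O(ND)$ sets $I$, and each meets at most $\ell D$ of them. So (F2) applies with $\nu=N$ and $\Delta=D$. In particular, $\sigma^2=O(V)$.

For a letter $x$ of value $v$,
$$\mathbb E[X\mid U_x=u]=\text{const}+\sum_{r=1}^\ell W_{\tau(r)}(v)\frac{u^{r-1}(1-u)^{\ell-r}}{(r-1)!\,(\ell-r)!}.$$
The coefficient of $u^{\ell-1}$ is $\pm\Lambda_a(v)/(\ell-1)!$. All norms on polynomials of degree less than ℓ, modulo constants, are equivalent. Hence this conditional expectation has variance at least $c\Lambda_a(v)^2$. By (F1) and Lemma 5,
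$$\sigma^2\asymp V=ND^2\asymp e_\ell e_{\ell-1}.$$

Put $\psi(t)=\mathbb Ee^{it(X-\mu)/\sigma}$. Now (2) gives
$$|\psi(t)-e^{-t^2/2}|\le CN^{-1/2}|t|^3e^{-t^2/4}\qquad(|t|\le c\sqrt N).\tag{5}$$
Esseen's smoothing inequality gives the Kolmogorov bound. Conversely, $|X-\mu|/\sigma\le e_\ell/\sigma=O(\sqrt N)$. This excludes a normal limit along any subsequence with bounded $N$. ∎

## 4. Proof of Theorem 4(a)

Write $\|y\|$ for the distance from $y$ to the nearest integer. Let $p_1,\dots,p_\ell\ge0$ have sum at most 1. A *$p$-split* of Ω puts each letter independently into $A_j$ with probability $p_j$, and into $A_0$ otherwise. Define
$$\gamma(\Omega,\theta)=\max_p\ \mathbb E\,\|\theta T(A_1,\dots,A_\ell)\|^2 .$$

### 4.1 A product bound

**Lemma 6.** Distribute the letters independently and uniformly among $m$ sets $\Omega_1,\dots,\Omega_m$. Then
$$|\phi(\theta)|\le\mathbb E\prod_{g=1}^m\bigl(1-c\,\gamma(\Omega_g,\theta)\bigr).$$

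*Proof.* Given the sets $\Omega_g$, split them independently into blocks $A_{g,0},\dots,A_{g,\ell}$, using a maximizing $p$ for each $g$. Order each block uniformly. Take independent uniform bits $\epsilon_{g,j}$ for $2\le j\le\ell$. Write the blocks $A_{g,1},\dots,A_{g,\ell}$ in the order $\pi_{\epsilon_g}$, followed by $A_{g,0}$.

This procedure treats the letters of $\Omega_g$ symmetrically, so it orders $\Omega_g$ uniformly. Concatenating over $g$ gives a uniform ordering of Ω.

Condition on everything except the bits. Apply (F3) to the $\ell-1$ variables $Z_j=(\epsilon_{g,j})_{g\le m}$, for $2\le j\le\ell$. Say that the letters of $A_{g,j}$ have *level* $j$.

Suppose $\partial Y_I\ne0$. By (∗), for every $j\ge2$ the set $I$ contains a letter of some $A_{g,j}$ and a letter of $A_{g,i}$, with the same $g$ and $1\le i<j$. Thus $I$ meets each of the levels $1,\dots,\ell$. As $|I|=\ell$, it meets each exactly once. By induction on $j$, all its letters lie in the same $\Omega_g$. Now (3) gives the exact identity
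$$\partial X=\sum_g\xi_gT_g,\qquad T_g=T(A_{g,1},\dots,A_{g,\ell}).$$

The $\xi_g$ are independent. Each takes the values $1$ and $-1$ with probability $2^{-\ell}$ apiece, and is 0 otherwise. Since $1-\cos2\pi y\ge8\|y\|^2$,
$$|\mathbb E_\epsilon\,\mathbf e(\theta X)|\le\prod_g\bigl(1-2^{1-\ell}(1-\cos2\pi\theta T_g)\bigr)^{2^{1-\ell}}\le\prod_g\bigl(1-c\|\theta T_g\|^2\bigr).$$
Average over the independent splits, and then over the sets $\Omega_g$. ∎

### 4.2 A constant gain from one factor

We first allow the sampling probabilities to depend on the value. Let $0\le q_v\le1/(2\ell)$. Independently give each letter $x$ a label $Z_x$, equal to each of $1,\dots,\ell$ with probability $q_{v(x)}$, and to 0 otherwise. Put
$$B_j=\{x:Z_x=j\},\qquad T_q=T(B_1,\dots,B_\ell),\qquad\tilde a_v=q_va_v .$$

**Lemma 7.** If $N(\tilde a)\ge1/(8\ell)$, then $\mathbb ET_q^2\ge cV(\tilde a)$ and $\mathbb ET_q^4\le CV(\tilde a)^2$.

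*Proof.* Since $T$ vanishes on repeated values,
$$\mathbb E[T_q\mid Z_x=1]-\mathbb E[T_q\mid Z_x=0]=\Lambda_{\tilde a}(v(x)).$$
Also $\mathbb P(Z_x=0)\ge1/2$. Thus $\operatorname{Var}\mathbb E[T_q\mid Z_x]\ge\frac12q_{v(x)}\Lambda_{\tilde a}(v(x))^2$. The first bound follows from (F1) and Lemma 5.

For the second, write $T_q=\sum_IH_I$ over rainbow ℓ-sets. Here $H_I$ depends only on the labels in $I$, satisfies $|H_I|\le\prod_{x\in I}\mathbf 1[Z_x\ne0]$, and has mean zero by antisymmetry. So $\mathbb E[H_{I_1}\cdots H_{I_4}]$ vanishes unless each of the four sets meets another. Its absolute value is always at most $\prod_{x\in\bigcup I_i}\ell q_{v(x)}$.

In a nonvanishing term, the four sets can be listed so that at least two of them meet an earlier one. Sum over the sets in this order. The intersection of a set with the earlier ones can be chosen in $O(1)$ ways. Its new letters form a rainbow set, so they contribute $O(\sum_{j\le\ell}e_j(\tilde a))=O(N(\tilde a)D(\tilde a))$. If the set meets an earlier one, it has at most $\ell-1$ new letters, and the contribution is $O(D(\tilde a))$. The total is $O(N(\tilde a)^2D(\tilde a)^4)$. ∎

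**Lemma 8.** If $|\theta|\le1/2$ and $\theta^2V(\Omega)\ge1$, then $\gamma(\Omega,\theta)\ge c$.

*Proof.* Let $a$ be the multiplicity vector of Ω, and $N=N(a)\ge1$. Put
$$\beta=\frac1{4\ell},\qquad\delta_v=\frac{\beta}{N+a_v},\qquad q_v=\lambda+\delta_v\quad(0\le\lambda\le\beta).$$
The values outside the $\ell-1$ most frequent have total multiplicity $N$, and $y\mapsto y/(N+y)$ is increasing. It follows that
$$\sum_va_v\delta_v\le\beta\ell=\tfrac14,\qquad N(\tilde a)\ge\beta/2 .\tag{6}$$
So Lemma 7 applies for every λ. The quantity $V_\lambda=V(\tilde a)$ is continuous in λ, with $V_0\le C$ and $V_\beta\ge\beta^{2\ell-1}V(\Omega)$.

*Step 1: some λ satisfies $\mathbb E\|\theta T_q\|^2\ge c$.* For all real $y$ we have $\|y\|^2\ge y^2-4y^4$. Hence Lemma 7 gives
$$\mathbb E\|\theta T_q\|^2\ge c_1\theta^2V_\lambda-C_1(\theta^2V_\lambda)^2 .$$
Let $s_0=\min\{c_1/(2C_1),\beta^{2\ell-1}\}$. If $\theta^2V_0\le s_0$, then by continuity some λ has $\theta^2V_\lambda=s_0$, which suffices.

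Otherwise $|\theta|\ge c$, and we take $\lambda=0$. Consider the event that $B_1,\dots,B_\ell$ are singletons that form τ in this order. By (1) and (6), its probability is at least
$$e_\ell(\tilde a)\prod_v(1-\ell\delta_v)^{a_v}\ge c .$$
On this event $T_q=1$, so $\|\theta T_q\|=|\theta|\ge c$.

*Step 2: passing to a $p$-split.* Fix this λ. Sample disjoint sets $B_1,\dots,B_\ell,E_1,\dots,E_\ell$, where each letter independently joins each $B_j$ with probability $q_{v(x)}$ and each $E_j$ with probability β. These probabilities sum to at most $3/4$.

For $J\subseteq[\ell]$, let $A_j^J=E_j\cup B_j$ if $j\in J$, and $A_j^J=E_j$ otherwise. By multilinearity,
$$T_q=\sum_J(-1)^{\ell-|J|}\,T(A_1^J,\dots,A_\ell^J).$$
Put $G=\|\theta T(A_1,\dots,A_\ell)\|^2$. Since $\|\cdot\|$ is subadditive, for some $J$ the law $Q$ of $(A_j^J)_j$ satisfies $\mathbb E_QG\ge c$.

Let $P$ be the law of the $p$-split with $p_j=\beta+\lambda\mathbf 1[j\in J]$. Both $P$ and $Q$ are product measures over the letters. For a letter of value $v$, each outcome has $P$-probability at least β, and its $Q$-probability differs by at most $\ell\delta_v$. By (6),
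$$\mathbb E_P(dQ/dP)^2\le\prod_v(1+C\delta_v^2)^{a_v}\le C.$$
Since $0\le G\le1$, Cauchy–Schwarz gives $c\le\mathbb E_QG\le C(\mathbb E_PG)^{1/2}$. ∎

### 4.3 Many factors give a gain

**Lemma 9.** There is $c_2>0$ such that the following holds for $1\le m\le c_2N$. With probability at least $1-Ce^{-cN}$, at least half of the sets $\Omega_g$ satisfy $V(\Omega_g)\ge c_2V(\Omega)/m^{2\ell-1}$.

*Proof.* Rank the values by decreasing multiplicity. For $1\le i\le\ell$, let $G_i$ consist of the letters whose value has rank congruent to $i$ modulo ℓ. Then $|G_i|\ge n_{i-1}/\ell\ge N/\ell$.

Call $g$ *$i$-deficient* if $|\Omega_g\cap G_i|<|G_i|/(2m)$. Fix $\lceil m/(2\ell)\rceil$ indices. If they are all $i$-deficient, the corresponding sets together receive less than half their expected number of letters of $G_i$. By Chernoff's bound, this has probability at most $e^{-N/(16\ell^2)}$. So, outside an event of probability at most $\ell2^me^{-N/(16\ell^2)}$, at least half of the indices are not deficient for any $i$.

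Take such an index $g$. Deleting $j\le\ell-1$ values leaves at least one of $G_1,\dots,G_{j+1}$ untouched. Therefore $n_j(\Omega_g)\ge n_j(\Omega)/(2\ell m)$, and (1) finishes the proof. ∎

Now take
$$m=\bigl\lfloor\min\{c_2N,\,(c_2\theta^2V)^{1/(2\ell-1)}\}\bigr\rfloor .$$
If $m=0$, Theorem 4(a) is trivial. Otherwise Lemmas 6, 8 and 9 give $|\phi(\theta)|\le(1-c)^{m/2}+Ce^{-cN}$. As $V\asymp\sigma^2$, this proves Theorem 4(a). ∎

## 5. Proof of Theorem 4(b)

Here $M=[n]$, and we may assume $n$ is large. Then $N\asymp n$ and $\sigma^2\asymp n^{2\ell-1}$. To gain from linearly many pieces at every frequency, we now take $j\le\ell-1$ differences, with $j$ depending on θ.

**Lemma 10.** There are $\alpha,\alpha'>0$ with the following property. Let $1\le j\le\ell-1$ and $2\le h\le\alpha'n$ be integers, and put $\Delta=hn^{\ell-j-1}$. Then
$$|\phi(\theta)|\le\exp(-cn\theta^2\Delta^2)\qquad\text{whenever }|\theta|\Delta\le\alpha .$$

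*Proof.* Give the letters $1,\dots,n$ independent uniform values in $[0,1]$. Divide the first $jh\lfloor n/(jh)\rfloor$ letters into consecutive *cells* of $j$ letters, and the cells into consecutive *windows* of $h$ cells. The remaining letters stay at the end.

Put the letters of cell $g$ in the order $\pi_{\epsilon_g}$, using independent uniform bits $\epsilon_{g,2},\dots,\epsilon_{g,j}$. Sort the cells within each window by independent uniform keys $u_g\in[0,1]$. The resulting values are still independent and uniform.

Conditionally on the values, apply (F3) to $j$ variables: the vectors $(\epsilon_{g,i})_g$ for $2\le i\le j$, and the vector $(u_g)_g$. Jensen's inequality then gives
$$|\phi(\theta)|^{2^j}\le\mathbb E\,\mathbf e(\theta F),\qquad F=\sum_I\partial Y_I,\qquad\mathbb EF=0 .\tag{7}$$
Let $\zeta_g$ consist of the values in cell $g$ and both copies of its bits and key. The $\zeta_g$ and the values of the remaining letters are independent.

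*The cumulants of $F$.* By (∗), $\partial Y_I$ vanishes identically unless $I$ contains the following pairs:

- for each $2\le i\le j$, the $i$th letter of some cell and an earlier letter of that cell, in the original order;
- two letters from different cells of one window.

These $j$ pairs form a forest on $I$, with $\ell-j$ components. Indeed, the last pair is the only one joining different cells, so it lies on no cycle. In a cycle formed by the other pairs, the latest letter would be the later end of two pairs, which is impossible.

Choose the letters of $I$ along this forest. Each root has at most $n$ choices. Each edge within a cell gives $O(1)$ choices, and the remaining edge gives $O(h)$. So there are $O(n\Delta)$ such sets $I$, and $O(\Delta)$ of them contain any given letter.

Each $\partial Y_I$ is bounded and depends only on the cells and remaining letters that $I$ meets. Hence (F2) applies to $F$ with $\nu=n$.

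*The variance of $F$.* Put $d=\ell-j\ge1$. Fix a cell $g$ with values $y=(y_1,\dots,y_j)$, and let $p_0$ be the number of letters before its window. Given its key $u$, the cell is preceded by
$$p(u)=p_0+j\operatorname{Bin}(h-1,u)$$
letters. The values outside the cell are independent and uniform.

With $w_1,\dots,w_d$ independent and uniform, define
$$t_r(y)=\sum_{\epsilon\in\{0,1\}^{j-1}}(-1)^{|\epsilon|}\,\mathbb E\,\chi(w_1,\dots,w_r,y_{\pi_\epsilon(1)},\dots,y_{\pi_\epsilon(j)},w_{r+1},\dots,w_d),$$
$$G_y(p)=\sum_{r=0}^dt_r(y)\binom pr\binom{n-j-p}{d-r},\qquad\Gamma_y(x)=\sum_{r=0}^dt_r(y)\frac{x^r(1-x)^{d-r}}{r!\,(d-r)!}.$$

Occurrences that miss a letter of cell $g$ cancel in $\mathbb E[F\mid\zeta_g]$. For $j\ge2$ this is because they do not depend on one of its bits. For $j=1$ they do not depend on its key. By (3),
$$\mathbb E[F\mid\zeta_g]=\xi_g\bigl(\mathbb E\,G_y(p(u_g^0))-\mathbb E\,G_y(p(u_g^1))\bigr),$$
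where $\xi_g=\prod_{i=2}^j(\epsilon_{g,i}^1-\epsilon_{g,i}^0)$ and the expectations on the right are over the binomial variables.

As polynomials in $x$, we have $n^{-d}G_y(nx)=\Gamma_y(x)+O(1/n)$ coefficientwise, uniformly in $y$. Taylor expansion at $p_0$ gives
$$\mathbb E[F\mid\zeta_g]=\xi_g\,j(h-1)n^{d-1}\Bigl((u_g^0-u_g^1)\,\Gamma_y'(p_0/n)+O(h/n)\Bigr).\tag{8}$$

The coefficient of $x^d$ in $\Gamma_y$ is $(-1)^d/d!$ times
$$\sum_r(-1)^r\binom drt_r(y)=\mathbb E\,T(y_1,\dots,y_j,w_1,\dots,w_d).$$
As in (4), integrating this over $y_2,\dots,y_j$ gives
$$\sum_{r=1}^\ell(-1)^{r-1}\binom{\ell-1}{r-1}\frac{y_1^{\tau(r)-1}(1-y_1)^{\ell-\tau(r)}}{(\tau(r)-1)!\,(\ell-\tau(r))!}.$$
This polynomial is nonzero at $y_1=0$, where exactly one term survives. So $\Gamma_y$ is nonconstant for a set of $y$ of positive measure. Consequently $\iint\Gamma_y'(x)^2\,dx\,dy$ is a positive number depending only on τ and $j$.

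The points $p_0/n$ form a grid of mesh $jh/n$, and each belongs to $h$ cells. Square (8), take expectations and sum over $g$. A Riemann sum approximation and (F1) give
$$\operatorname{Var}F\ge n\Delta^2\bigl(c-O(h/n)\bigr).$$
This is at least $cn\Delta^2/2$ if $\alpha'$ is small enough.

Finally, apply (2) to $F$. If α is small enough, the cubic error is at most half the quadratic term. The lemma follows from (7). ∎

For $|\theta|\le cn^{1-\ell}$, Theorem 4(b) follows from (5). For $|\theta|\ge\alpha/2$, it follows from part (a).

For the frequencies in between, note that the available values of Δ run from 2 to $\lfloor\alpha'n\rfloor n^{\ell-2}$, with consecutive ratios at most $4/\alpha'$. The largest Δ with $|\theta|\Delta\le\alpha$ therefore has $|\theta|\Delta$ bounded below. Lemma 10 gives $|\phi(\theta)|\le e^{-cn}$. ∎

## 6. The local limit theorems for multisets

**Proof of Theorem 2, part 3.** By Fourier inversion, the error is at most
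$$\frac1{2\pi\sigma}\left(\int_{|t|\le\pi\sigma}|\psi(t)-e^{-t^2/2}|\,dt+\int_{|t|>\pi\sigma}e^{-t^2/2}\,dt\right).\tag{9}$$
By (5), the range $|t|\le c\sqrt N$ contributes $O(1/(\sigma\sqrt N))$. For $c\sqrt N\le|t|\le\pi\sigma$, Theorem 4(a) gives
$$|\psi(t)|\le C\exp(-c|t|^{2/(2\ell-1)})+Ce^{-cN}.\tag{10}$$
The first term of (10) and the Gaussian tails contribute $O(1/(\sigma N))$. The second term contributes $O(e^{-cN})$. ∎

**Proof of Theorem 3.** Here $N=n-b$, where $b$ is the largest multiplicity, and $\sigma\asymp n\sqrt N$. Note that $n\le(b+1)N$.

By MacMahon's formula (see [CJZ]), the generating function of inversions is the $q$-multinomial coefficient. This is $\binom nN_q$ times another $q$-multinomial coefficient. Hence $X$ has the law of $S+X'$, where $S$ is the sum of a uniform $N$-subset $\{i_1<\dots<i_N\}$ of $[n]$, and $X'$ is independent of $S$.

A subset with a given sum is determined by its $N-1$ smallest elements. So
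$$\mathbb P(X=k)\le\binom n{N-1}\Big/\binom nN=\frac N{b+1}\le\frac{N^2}n .$$
This proves the theorem for $N\le2$.

For $N\ge3$, condition on all elements except $i_1$ and $i_3$. These two are then independent and uniform on integer intervals, of sizes $L_1$ and $L_3$, say. Thus
$$|\phi(\theta)|\le\frac1{4\theta^2}\,\mathbb E\frac1{L_1L_3}\qquad(0<|\theta|\le\tfrac12).$$
The last expectation equals the number of possible values of the conditioning, divided by $\binom nN$. It is therefore at most $\binom n{N-2}/\binom nN\le N^4/n^2$. We obtain $|\phi(\theta)|\le N^4/(n\theta)^2$.

The contribution of the second term of (10) to (9) can now be replaced by
$$\int_{\mathbb R}\min\Bigl\{Ce^{-cN},\frac{N^4}{n^2\theta^2}\Bigr\}\,d\theta=O\Bigl(\frac{N^2e^{-cN/2}}n\Bigr)=O\Bigl(\frac1{\sigma N}\Bigr).$$

Reversing the word shows that $X$ is symmetric about its mean. By (F2), the right side of (5) improves to $CN^{-1}t^4e^{-t^2/4}$. Every contribution to (9) is now $O(1/(\sigma N))$. ∎

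## 7. Proof of Theorem 1

Write $X_n$ for the count in a uniform permutation of $[n]$, and put $\delta=n^{1-\ell}$.

**Lemma 11.** There are functions $K,K_1$, analytic on a fixed disc about 0 and real on the real axis, such that uniformly on that disc
$$\mathbb Ee^{z\delta X_n}=\exp\bigl(nK(z)+K_1(z)+O(1/n)\bigr).$$
Moreover $K(0)=0$, $K'(0)=\rho_0$ and $K''(0)>0$.

*Proof.* Fix $r\ge1$ and put $d=(\ell-1)r+1$. By (F2), for all $n\ge0$,
$$|\kappa_r(X_n)|\le C^rr!\,n^d.\tag{11}$$

Generate the permutation from independent uniform values, and expand $\kappa_r(X_n)$ into joint cumulants of occurrence indicators. Each joint cumulant depends only on the relative order of the positions involved. It vanishes unless its $r$ sets of positions have a connected intersection graph, in which case they cover at most $d$ positions. Therefore, for all $n\ge0$,
$$\kappa_r(X_n)=\sum_{v=0}^db_v\binom nv$$
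with coefficients $b_v$ independent of $n$. Binomial inversion and (11) give $|b_v|\le2^vC^rr!\,d^d$.

Thus $\kappa_r(X_n)=n^dP_r(1/n)$, where
$$P_r(x)=\sum_{v=0}^d\frac{b_v}{v!}\,x^{d-v}\prod_{m=0}^{v-1}(1-mx).$$
For complex $|x|\le1/d$, we have $|P_r(x)|\le C^rr!\sum_v(4d)^v/v!\le C^rr!\,e^{4d}$. After enlarging $C$, Cauchy's estimates give
$$|P_r(0)|+|P_r'(0)|\le C^rr!,\qquad\Bigl|P_r(1/n)-P_r(0)-\frac{P_r'(0)}n\Bigr|\le\frac{C^rr!}{n^2}\quad(n\ge2d).$$
For $n<2d$, the second bound follows from the first and (11), after enlarging $C$ again.

Sum the cumulant series, with
$$K(z)=\sum_{r\ge1}P_r(0)\frac{z^r}{r!},\qquad K_1(z)=\sum_{r\ge1}P_r'(0)\frac{z^r}{r!}.$$
The assertions about the derivatives at 0 follow from $\mu=\binom n\ell/\ell!$ and $\sigma^2\asymp n^{2\ell-1}$. ∎

Choose $\eta,b>0$ so that the square $|\operatorname{Re}z|,|\operatorname{Im}z|\le\eta$ lies inside the disc and $\operatorname{Re}K''\ge2b$ on it. Then
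$$\operatorname{Re}K(s+it)\le K(s)-bt^2\qquad(s,t\in[-\eta,\eta]).\tag{12}$$
For ρ near $\rho_0$, let $s=s(\rho)\in(-\eta,\eta)$ solve $K'(s)=\rho$, and define
$$R(\rho)=s\rho-K(s),\qquad A(\rho)=\frac{e^{K_1(s)}}{\sqrt{2\pi K''(s)}}.$$
These functions are analytic, with $R'=s$ and $R''=1/K''(s)$. So they have the properties stated in Theorem 1.

Let $k=\rho n^\ell$ and $m\in\{-1,0,1\}$. Fourier inversion and Theorem 4(b) give
$$\mathbb P(X_n=k+m)=\frac\delta{2\pi i}\int_{-i\eta}^{i\eta}\mathbb E[e^{z\delta X_n}]\,e^{-zn\rho-zm\delta}\,dz+O(e^{-cn}).$$

Shift the segment to $\operatorname{Re}z=s$. By convexity, $K(s')-s'\rho\le0$ for $s'$ between 0 and $s$. By (12), the two horizontal sides therefore contribute $O(e^{-b\eta^2n})$. Writing $q_m=e^{sm\delta}\,\mathbb P(X_n=k+m)$, we get
$$q_m=\frac{\delta e^{-nR(\rho)}}{2\pi}\int_{-\eta}^{\eta}e^{n(K(s+it)-K(s)-it\rho)+K_1(s+it)+O(1/n)}\,e^{-itm\delta}\,dt+O(e^{-c_3n}).\tag{13}$$
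The $O(1/n)$ term does not depend on $m$, and $c_3>0$ does not depend on ρ. Choose ε so small that $R\le c_3/2$ on $[\rho_0-\varepsilon,\rho_0+\varepsilon]$. The last error in (13) is then exponentially smaller than $e^{-nR(\rho)}$.

By (12), Laplace's method applies uniformly in ρ. It gives
$$q_0=\delta n^{-1/2}A(\rho)\,e^{-nR(\rho)}\bigl(1+O(1/n)\bigr),$$
which is the asymptotic formula.

Forming $q_1+q_{-1}-2q_0$ inserts the factor $2\cos(t\delta)-2=-t^2\delta^2(1+O(t^2))$ in the integral. Laplace's method now gives
$$q_1+q_{-1}-2q_0=-\frac{\delta^2q_0}{nK''(s)}\,(1+o(1))<0 .$$
Hence $q_1q_{-1}\le\bigl((q_1+q_{-1})/2\bigr)^2<q_0^2$. The factors $e^{\pm s\delta}$ cancel in $q_1q_{-1}$, and strict log-concavity follows. ∎
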